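\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\F}{{\cal F}}
\newcommand{\U}{{\cal U}}

\begin{document}

\begin{center}
{\Large \bf A short proof of the diffusion limit for critical inhomogeneous random graphs of rank 1.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Give $n$ vertices independent types, distributed as a random variable $X\geq 0$ with $\E X^2=1$ and $\E X^3<\infty$, and join vertices of types $x$ and $y$ with probability $\min\{1,xy(1+an^{-1/3})/n\}$. Turova proved that the walk exploring this graph converges to a Brownian motion with parabolic drift, and that the component sizes divided by $n^{2/3}$ converge in $l^2$ to its excursion lengths. We give a short proof of both statements. For the first, we keep the type of each vertex hidden until its neighbours are examined, which makes the law of every step explicit. For the second, an elementary inequality reduces the convergence of the ordered sizes to the question whether two fixed times belong to one excursion. No result on random graphs or on the multiplicative coalescent is assumed.
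\end{abstract}

\section{Introduction.}

\subsection{The Model.}

Our setting is the rank 1 model of Bollob\'as, Janson and Riordan \cite{BJR} in its critical window. Let $X\geq 0$ be a random variable with law $\mu$, not necessarily discrete, such that
\begin{equation}\label{mom}
\E X^2=1, \qquad \E X^3<\infty .
\end{equation}
The vertices $1,\ldots,n$ receive types $x_1,\ldots,x_n$, which are independent copies of $X$. Fix a real $a$, put
\[
q=\frac1n\left(1+\frac{a}{n^{1/3}}\right),
\]
and take $n$ large enough that $0<nq\leq 2$. Given the types, the graph $G(n)$ contains each edge $ij$ independently with probability $\min\{qx_ix_j,1\}$. Write $C_1(n)\geq C_2(n)\geq\ldots$ for the numbers of vertices in its components, followed by zeros.

The limit is built from a standard Brownian motion $W$. With $\sigma^2=\E X\,\E X^3$ and $\beta=\E X^3/\E X$, set
\[
W^a(s)=\sigma W(s)+as-\frac{\beta}{2}s^2,
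\qquad B(s)=W^a(s)-\min_{[0,s]}W^a .
\]
The excursion intervals of $B$ are the connected components of $\{s:B(s)>0\}$, and $\gamma_1\geq\gamma_2\geq\ldots$ are their lengths. By $l^2$ we mean the space of nonincreasing, nonnegative, square summable sequences with the Euclidean distance. That $(\gamma_i)$ belongs to $l^2$ will come out of the proof.

\begin{theo}[Turova \cite{T}]\label{C}
Under $(\ref{mom})$, as $n\to\infty$,
\[
n^{-2/3}\left(C_1(n),C_2(n),\ldots\right)\stackrel{d}{\rightarrow}(\gamma_1,\gamma_2,\ldots)
\quad\mbox{in } l^2 .
\]
\end{theo}

The case $X\equiv1$ is due to Aldous \cite{A}, who also treated the weights of the components, that is, the sums of their types, in a nonuniform graph. Turova's proof follows a Markov chain which counts the vertices of each type, and finds the law of the current type by Poisson approximation and induction. Bhamidi, van der Hofstad and van Leeuwaarden \cite{BHL} obtained the theorem independently. They work with given types and extract the drift from estimates for sums along a size-biased permutation. Both papers refer to \cite{A} for the passage from the walk to the component sizes.

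The most economical encoding known to us gives each vertex a single exponential clock; see Limic \cite{L} and Broutin, Duquesne and Wang \cite{BDW}, and the related queue in \cite{BeHL}. The walk of \cite{L,BDW} measures weights, so a further step is needed to reach the sizes, and its excursions are handled with the help of results from \cite{A,AL}. The recent enumerative method of Hu and Sun \cite{HS} concerns bounded kernels and gives local convergence of point processes.

We also use exponential clocks, and we keep the martingale scheme of \cite{A,T,BHL}. The simplification has two sources.

First, we do not condition on the types. A step of the walk is then an explicit mixture of binomial variables, and the drift is read off from the first order Taylor expansion of $t\mapsto\E X^2e^{-tX}$. We need no limit theorem for size-biased sums, no Poisson approximation, no rate of convergence for $\frac1n\sum x_i^2$, and no comparison of weights with sizes. Averaging over i.i.d.\ weights given their clocks is a known device: see Pitman and Tran \cite{PT}, and Joseph \cite{Jo} for the configuration model.

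Second, we never match components with excursions. Lemma \ref{HW} bounds the squared $l^2$ distance between the two ordered sequences by the area of the set of pairs of times on which the two partitions disagree. It then suffices to consider two fixed times and to prove one first moment bound. This replaces the lemmas on excursions and the theory of size-biased point processes in \cite{A}. Lemma \ref{HW} is a form of the Hoffman--Wielandt inequality \cite{HoW}; we are not aware of its earlier use for this purpose. The first moment bound is the usual count of paths in a subcritical graph. The idea of controlling late components by subcriticality is taken from work on the configuration model \cite{DHLS,D}.

Our argument relies on the types being i.i.d., as they are in \cite{T}. It does not cover the deterministic sequences which are also allowed in \cite{BHL}.

\subsection{The breadth-first walk.}

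We explore the graph by the algorithm of \cite{T}. Initially all vertices are unrevealed; a revealed vertex is either active or marked. At step $k=1,\ldots,n$ we mark a vertex $v_k$, chosen uniformly among the active ones. If there are none, $v_k$ is called a root and is chosen among the unrevealed vertices with probability proportional to its type (uniformly, if only type $0$ remains). Then the unrevealed neighbours of $v_k$ become active. Let $N(k)$ be their number, with $N(k)=0$ for $k>n$, write $x(k)=x_{v_k}$, and put
\[
z(1)=0,\qquad z(k+1)=z(k)-1+N(k).
\]

Let $r(k)$ be the number of roots among $v_1,\ldots,v_k$, so that $v_k$ lies in the $r(k)$-th explored component. Just after $v_k$ is marked, the number of active vertices is
\[
J(k)=r(k)+\sum_{j<k}N(j)-k=z(k)+r(k)-1 .
\]
This is nonnegative, and it is zero when $v_k$ is a root. Therefore, for $k\leq n$,
\begin{equation}\label{min}
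r(k)=1-\min_{j\leq k}z(j),\qquad J(k)=z(k)-\min_{j\leq k}z(j).
\end{equation}

\begin{theo}[Turova \cite{T}]\label{T}
Let $Z_n(s)=n^{-1/3}z([n^{2/3}s]+1)$. Under $(\ref{mom})$, $Z_n\stackrel{d}{\rightarrow}W^a$ in the Skorokhod space $D[0,\infty)$.
\end{theo}

We prove Theorem \ref{T} in Section 2 and deduce Theorem \ref{C} in Section 3. Apart from Skorokhod's representation theorem and basic properties of Brownian motion, we quote two classical facts.

\medskip\noindent
(A) {\it Empirical distribution functions} \cite{DKW}. If $F_n$ is the empirical distribution function of $n$ independent variables with distribution function $F$, then $\sup_t|F_n(t)-F(t)|=O_P(n^{-1/2})$.

\medskip\noindent
(B) {\it The martingale central limit theorem} \cite[Theorem VIII.3.33]{JS}. For each $n$ let $Y_{n,k}$, $k\geq1$, be square integrable martingale differences, and let $\E_k$ denote expectation given the past before $Y_{n,k}$. Suppose that for all $s,\delta>0$
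\[
\sum_{k\leq sn^{2/3}}\E_kY_{n,k}^2\stackrel{P}{\rightarrow}\sigma^2s,
\qquad
\sum_{k\leq sn^{2/3}}\E_kY_{n,k}^2{\bf 1}_{|Y_{n,k}|>\delta}\stackrel{P}{\rightarrow}0 .
\]
Then the process $\sum_{k\leq sn^{2/3}}Y_{n,k}$, $s\geq0$, converges in distribution to $\sigma W$ in $D[0,\infty)$.

\section{Proof of Theorem \ref{T}.}

\subsection{The algorithm in continuous time.}

Let $G'(n)$ be defined as $G(n)$, but with edge probabilities $1-e^{-qx_ix_j}$. We begin with an instance of Janson's asymptotic equivalence \cite{Ja}.

\begin{prop}\label{TV}
The total variation distance between the laws of $G(n)$ and $G'(n)$, each taken together with its types, tends to zero.
\end{prop}

\noindent{\bf Proof.}
Put $u_{ij}=qx_ix_j$ and $S=\sum_{i<j}u_{ij}^3$. Then $\E S\leq n^2q^3(\E X^3)^2\to0$. Condition on types for which $S\leq1/8$, so that all $u_{ij}\leq1/2$. Since $0\leq u-1+e^{-u}\leq u^2/2$, the likelihood ratio $\Lambda$ of $G'(n)$ with respect to $G(n)$ has second moment
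\[
\prod_{i<j:\ u_{ij}>0}\left(1+\frac{(u_{ij}-1+e^{-u_{ij}})^2}{u_{ij}(1-u_{ij})}\right)\leq e^{S}.
\]
Hence the conditional mean of $|\Lambda-1|$ is at most $(e^S-1)^{1/2}$, which tends to zero in probability. \hfill$\Box$

\medskip

Thus it is enough to prove both theorems for $G'(n)$, and we work with this graph from now on. Construct it from independent standard exponential variables $\eta_{ij}=\eta_{ji}$, the edge $ij$ being present when $\eta_{ij}\leq qx_ix_j$.

We attach times to the algorithm, starting at time $0$. If $v_k$ is marked at time $t_k$, its examination occupies the interval $(t_k,t_k+qx(k)]$. An unrevealed vertex $i$ is revealed at time $t_k+\eta_{v_ki}/x_i$ if this time falls in the interval, that is, if $i$ is a neighbour of $v_k$. When the examination ends, the next active vertex is marked at once. Whenever a root is needed instead, each unrevealed vertex $i$ draws a fresh exponential waiting time of rate $x_i$. We wait until the first of these expires and mark its owner, which is a choice proportional to type, as required. Vertices of type $0$ are revealed and marked at time $\infty$.

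Let $\xi_i$ be the time at which $i$ is revealed, and define
\[
\alpha_k=\xi_{v_k}\leq t_k,\qquad \U(k)=\{i:\xi_i>t_k\},\qquad U(k)=\#\,\U(k).
\]
Let $\F_k$ be generated by $v_1,\ldots,v_k$, the times $t_1,\ldots,t_k$, the set $\U(k)$, the times $\xi_i$ for $i\notin\U(k)$, and the types $x(1),\ldots,x(k-1)$. No other type is included, not even $x(k)$. These $\sigma$-fields increase, and $N(1),\ldots,N(k-1)$ are $\F_k$-measurable. Write $\E_k=\E\{\,\cdot\mid\F_k\}$ and
\[
\phi_m(t)=\E X^me^{-tX},\qquad m=0,1,2,3 .
\]
By (\ref{mom}) these functions are continuous on $[0,\infty)$, and $\phi_m'=-\phi_{m+1}$ for $m\leq2$.

\begin{lem}\label{law}
{\rm (i)} The times $\xi_1,\ldots,\xi_n$ are i.i.d., with $\PP\{\xi_i>t\}=\phi_0(t)$.

{\rm (ii)} Given $\F_k$, on the event $\{t_k<\infty\}$, the type of $v_k$ and the types of the vertices of $\U(k)$ are independent, with respective laws
\[
\frac{ye^{-\alpha_ky}}{\phi_1(\alpha_k)}\,\mu(dy)
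\qquad\mbox{and}\qquad
\frac{e^{-t_ky}}{\phi_0(t_k)}\,\mu(dy).
\]
Given these types as well, the edges within $\U(k)\cup\{v_k\}$ are independent and have probabilities $1-e^{-qx_ix_j}$.
\end{lem}

The proof, an application of Bayes' formula, is given in Section \ref{Bayes}.

\subsection{Weak convergence.}

Split the walk into a martingale and a drift:
\[
z(k+1)=\sum_{j=1}^k\big(N(j)-\E_jN(j)\big)+\sum_{j=1}^k\big(\E_jN(j)-1\big)=:{\cal M}(k)+{\cal D}(k).
\]
We shall see that after rescaling ${\cal M}$ becomes $\sigma W$ (Lemma \ref{mart}) and ${\cal D}$ becomes the parabola (Lemma \ref{drift}).

Fix $T>0$ and put $K=[Tn^{2/3}]+1$. Unless another range is indicated, all error terms are uniform in $k\leq K$. The letter $c$ stands for constants depending only on $\mu$.

By Lemma \ref{law}(i) and (A),
\begin{equation}\label{emp}
\sup_{t\geq0}\left|\frac1n\#\{i:\xi_i>t\}-\phi_0(t)\right|=O_P(n^{-1/2}).
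\end{equation}
Let $\xi_{(1)}\leq\xi_{(2)}\leq\ldots$ be the ordered times. With probability tending to one the first $2K$ of them are finite and distinct, so (\ref{emp}) gives $1-\phi_0(\xi_{(k)})=k/n+O_P(n^{-1/2})$ for $k\leq 2K$. The function $1-\phi_0(t)$ is increasing and is asymptotic to $t\,\E X$ as $t\to0$. Hence
\begin{equation}\label{ord}
\xi_{(k)}=\frac{k}{n\E X}+o_P(n^{-1/3}),\qquad k\leq 2K .
\end{equation}
If $v_j$ is the last root with $j\leq K$, then $t_j=\xi_{(j)}$, and no waiting occurs between $t_j$ and $t_K$. So by the Cauchy--Schwarz inequality
\begin{equation}\label{rough}
t_K\leq\xi_{(K)}+q\sum_{k<K}x(k)\leq\xi_{(K)}+q\Big(K\sum_{i=1}^nx_i^2\Big)^{1/2}=O_P(n^{-1/6}).
\end{equation}

The drift, and later the tail of the component sizes, will be governed by
\begin{equation}\label{nu}
\nu_k:=qU(k)\frac{\phi_2(t_k)}{\phi_0(t_k)}=(1+an^{-1/3})\,\phi_2(t_k)+O_P(n^{-1/2}),
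\end{equation}
where the second equality follows from (\ref{emp}) and (\ref{rough}).

\begin{prop}\label{step}
For every $\delta>0$,
\begin{align}
\E_kN(k)&=\nu_k+O(t_k-\alpha_k+n^{-1})=1+o_P(1),\label{m1}\\
\E_kN(k)(N(k)-1)&=\sigma^2+o_P(1),\label{m2}\\
\E_kN(k)^2{\bf 1}_{N(k)>\delta n^{1/3}}&=o_P(1).\label{m3}
\end{align}
The first equality in $(\ref{m1})$ holds on $\{t_k\leq1\}$, with a constant depending only on $\mu$.
\end{prop}

\noindent{\bf Proof.}
We argue on the event $\{t_k\leq1\}\in\F_k$. By (\ref{rough}), with probability tending to one it occurs for all $k\leq K$. By Lemma \ref{law}(ii), given $\F_k$ and $x(k)=y$, the variable $N(k)$ is binomial with parameters $U(k)$ and
\[
\pi(y)=1-\frac{\phi_0(t_k+qy)}{\phi_0(t_k)} .
\]
Taylor's formula gives
\begin{equation}\label{pi}
0\leq qy\,\frac{\phi_1(t_k)}{\phi_0(t_k)}-\pi(y)\leq\frac{cy^2}{n^2}.
\end{equation}
In particular $n\pi(y)\leq cy$. The conditional density of $x(k)$ with respect to $\mu$ is also at most $cy$. Integrating (\ref{pi}) we get
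\[
\E_kN(k)=qU(k)\,\frac{\phi_1(t_k)}{\phi_0(t_k)}\,\frac{\phi_2(\alpha_k)}{\phi_1(\alpha_k)}+O(n^{-1}).
\]
Since $\phi_2/\phi_1$ has a bounded derivative on $[0,1]$, replacing $\alpha_k$ by $t_k$ costs $O(t_k-\alpha_k)$. This is the first equality in (\ref{m1}). The second follows from (\ref{rough}), (\ref{nu}) and $\phi_2(0)=1$.

Next,
\[
\E_kN(k)(N(k)-1)=\frac{U(k)(U(k)-1)}{n^2}\int(n\pi(y))^2\,\frac{ye^{-\alpha_ky}}{\phi_1(\alpha_k)}\,\mu(dy).
\]
The integrand is a nonrandom function of $y$ and $(n,t_k,\alpha_k)$. It is at most $cy^3$, and by (\ref{pi}) it tends to $y^3\,\E X$ as $(n,t_k,\alpha_k)\to(\infty,0,0)$. Now (\ref{m2}) follows by dominated convergence, since $\alpha_k\leq t_k\leq t_K=o_P(1)$ and $U(k)/n=1+o_P(1)$.

Finally, a binomial variable with mean $\lambda$ has second and third moments at most $(1+\lambda)^2$ and $(1+\lambda)^3$. Here $\lambda\leq cy$, so the left side of (\ref{m3}) is at most
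\[
c\,\E\left[(1+X)^3\min\left\{1,\frac{1+X}{\delta n^{1/3}}\right\}\right],
\]
which tends to zero by dominated convergence. \hfill$\Box$

\begin{lem}\label{mart}
The process $n^{-1/3}{\cal M}([n^{2/3}s])$, $s\geq0$, converges in distribution to $\sigma W$.
\end{lem}

\noindent{\bf Proof.}
Apply (B) to $Y_{n,k}=n^{-1/3}(N(k)-\E_kN(k))$. By (\ref{m1}) and (\ref{m2}) the conditional variance of $N(k)$ is $\sigma^2+o_P(1)$, which gives the first condition. If $\E_kN(k)\leq2<\delta n^{1/3}$, then $|Y_{n,k}|>\delta$ implies $\delta<Y_{n,k}\leq n^{-1/3}N(k)$. So (\ref{m3}) gives the second condition. \hfill$\Box$

\begin{lem}\label{drift}
Uniformly in $k\leq K$,
\begin{align}
\nu_k&=1+\frac{a}{n^{1/3}}-\frac{\beta k}{n}+o_P(n^{-1/3}),\label{nuk}\\
{\cal D}(k)&=\frac{ak}{n^{1/3}}-\frac{\beta k^2}{2n}+o_P(n^{1/3}).\label{Dk}
\end{align}
\end{lem}

\noindent{\bf Proof.}
Lemma \ref{mart} and (\ref{m1}) give the crude bound $z(k)=o_P(n^{2/3})$, so $J(k)=o_P(n^{2/3})$ by (\ref{min}). Exactly $k+J(k)$ vertices are revealed by time $t_k$. Thus $\xi_{(k)}\leq t_k\leq\xi_{(k+J(k)+1)}$, and (\ref{ord}) yields
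\begin{equation}\label{tk}
t_k=\frac{k}{n\E X}+o_P(n^{-1/3}).
\end{equation}
Inserting this into (\ref{nu}) and using $\phi_2(t)=1-t\,\E X^3+o(t)$, we obtain (\ref{nuk}).

The times $\alpha_1,\ldots,\alpha_K$ belong to $K$ different vertices, so their sum is at least $\xi_{(1)}+\ldots+\xi_{(K)}$. By (\ref{ord}) and (\ref{tk}),
\[
\sum_{k\leq K}(t_k-\alpha_k)\leq\sum_{k\leq K}(t_k-\xi_{(k)})=o_P(n^{1/3}).
\]
The terms on the left are nonnegative. Hence (\ref{m1}) gives ${\cal D}(k)=\sum_{j\leq k}(\nu_j-1)+o_P(n^{1/3})$, and (\ref{Dk}) follows from (\ref{nuk}). \hfill$\Box$

\medskip

As $T$ is arbitrary, Lemmas \ref{mart} and \ref{drift} prove Theorem \ref{T}.

\subsection{Proof of Lemma \ref{law}.}\label{Bayes}

Fix all the types. The algorithm passes through stages, each being an examination or a wait for a root. At the start of a stage every unrevealed vertex $i$ receives an exponential clock of rate $x_i$, independent of the other clocks and of the past. Indeed, in an examination this clock is $\eta_{v_ki}/x_i$, which has not been used because neither $v_k$ nor $i$ has been examined before. A vertex is revealed when its clock rings, and the clocks which have not rung by the end of the stage are discarded.

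By lack of memory, the law of the run does not change if we let these clocks continue instead of replacing them. So the run may be generated from independent exponential times $\xi_i$ of rates $x_i$, together with independent uniform choices. Averaging over the types gives (i).

In this description consider the record
\[
\big(v_1,\ldots,v_k,\ \U(k),\ (\xi_i)_{i\notin\U(k)}\big).
\]
On $\{t_k<\infty\}$ its density, with respect to counting measure in the discrete entries and Lebesgue measure in the times, is
\begin{equation}\label{lik}
h\prod_{i\notin\U(k)}x_ie^{-\xi_ix_i}\prod_{i\in\U(k)}e^{-t_kx_i}.
\end{equation}
Here $t_1=\xi_{v_1}$ and $t_{j+1}=\max\{t_j+qx(j),\,\xi_{v_{j+1}}\}$. The factor $h$ is the product of the probabilities of the uniform choices in the record, or zero if the record is incompatible with the algorithm. For a given record, $t_1,\ldots,t_k$ and $h$ depend on the types only through $x(1),\ldots,x(k-1)$. Multiply (\ref{lik}) by $\prod_i\mu(dx_i)$, and hold these $k-1$ types and the record fixed. What remains is a product measure in the other types, and normalizing its factors gives the laws in (ii).

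Lastly, return to the original construction. The variables $\eta_{ij}$ with $i,j\in\U(k)\cup\{v_k\}$ have not been used by time $t_k$. Given $\F_k$ and the types, they are therefore still independent and standard exponential. This proves the statement about the edges. \hfill$\Box$

\begin{rem}
The uniform choice of an active vertex entered only through the factor $h$. Theorem \ref{T} therefore holds, with the same proof, if one always takes the earliest, or always the latest, revealed active vertex.
\end{rem}

\section{Proof of Theorem \ref{C}.}

To a countable family of disjoint intervals $A_i\subset[0,\infty)$ of positive length we attach the plane set $\bigcup_iA_i\times A_i$, which we call its {\it set of pairs}. We write $|\cdot|$ for both length and area.

\begin{lem}\label{HW}
Let two such families have sets of pairs $R$ and $R'$ of finite area. Let $(b_i)$ and $(b_i')$ be their lengths in nonincreasing order, followed by zeros if necessary. Then
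\[
\sum_i(b_i-b_i')^2\leq|R\,\triangle\,R'| .
\]
\end{lem}

\noindent{\bf Proof.}
Since $|R|=\sum b_i^2$ and $|R'|=\sum(b_i')^2$, we must show that $|R\cap R'|\leq\sum b_ib_i'$. Number the intervals $A_i$ and $A_j'$ by decreasing length, and put
\[
w_{ij}=\frac{|A_i\cap A_j'|}{b_i}\cdot\frac{|A_i\cap A_j'|}{b_j'} .
\]
Each factor is at most $1$, so by disjointness every row sum and every column sum of $(w_{ij})$ is at most $1$. Hence for $u,u'>0$
\[
\sum_{i,j}w_{ij}{\bf 1}_{b_i>u}{\bf 1}_{b_j'>u'}
\leq\min\big(\#\{i:b_i>u\},\ \#\{j:b_j'>u'\}\big)
=\sum_i{\bf 1}_{b_i>u}{\bf 1}_{b_i'>u'} .
\]
Integration over $u$ and $u'$ gives $|R\cap R'|=\sum_{i,j}w_{ij}b_ib_j'\leq\sum_ib_ib_i'$. \hfill$\Box$

\medskip

For each component of the graph, the times $s<n^{1/3}$ at which $v_{[n^{2/3}s]+1}$ belongs to it form an interval, whose length is $n^{-2/3}$ times its size. Let $R_n$ be the set of pairs of these intervals, and let $R$ be the set of pairs of the excursion intervals of $B$. For $0<s<s'$ put
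\[
\Delta_{s,s'}(f)=\inf_{[s,s']}f-\inf_{[0,s]}f .
\]
By (\ref{min}) and the definition of $B$, for $n^{1/3}>s'$,
\begin{equation}\label{pair}
(s,s')\in R_n\iff\Delta_{s,s'}(Z_n)\geq0,
\qquad
(s,s')\in R\iff\Delta_{s,s'}(W^a)>0 .
\end{equation}

For fixed $s,s'$ we have $\Delta_{s,s'}(W^a)\neq0$ almost surely. Indeed, by the Cameron--Martin theorem the law of $W^a$ on $[0,s']$ is absolutely continuous with respect to that of $\sigma W$. Moreover, $\Delta_{s,s'}(W)$ has no atoms, being the sum of $W(s)-\min_{[0,s]}W$ and an independent variable distributed as $-|W(s'-s)|$.

The set $R_n$ is a function of $Z_n$. By Theorem \ref{T} and Skorokhod's representation we may assume that almost surely $Z_n\to W^a$ uniformly on bounded intervals. Then (\ref{pair}) gives, for any fixed $0<s<s'$,
\begin{equation}\label{pt}
{\bf 1}_{R_n}(s,s')\to{\bf 1}_R(s,s')\quad\mbox{almost surely}.
\end{equation}
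It remains to check that no area escapes to infinity.

\begin{lem}\label{tail}
For every $\delta>0$,
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\PP\left\{|R_n\setminus[0,L]^2|>\delta\right\}=0 .
\]
\end{lem}

\noindent{\bf Proof.}
The statement concerns only the law of $R_n$, so we may use the construction of Section 2. Take $L>T>\max\{0,a/\beta\}$ and $K=[Tn^{2/3}]+1$. By (\ref{rough}) we may assume $t_K<\infty$. Let $\chi$ be the number of ordered pairs of vertices, equal or not, which are connected in the graph induced on $\U(K)$. If $(T,L)\notin R_n$, every interval reaching beyond $L$ lies to the right of $T$, so its component is contained in $\U(K)$. In that case $|R_n\setminus[0,L]^2|\leq n^{-4/3}\chi$.

By Lemma \ref{law}(ii), given $\F_K$, the types in $\U(K)$ are i.i.d.\ with second moment $\rho=\phi_2(t_K)/\phi_0(t_K)$, and hence with mean at most $\rho^{1/2}$. A given self-avoiding path with $m\geq1$ edges has two ends and $m-1$ inner vertices. Since $1-e^{-u}\leq u$, it is present with probability at most $(q\rho)^m$. Recalling that $\nu_K=qU(K)\rho$, we get on $\{\nu_K<1\}$
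\[
\E_K\,\chi\leq\sum_{m\geq0}U(K)^{m+1}(q\rho)^m\leq\frac{n}{1-\nu_K}.
\]
By (\ref{nuk}), $n^{1/3}(1-\nu_K)\to\beta T-a>0$ in probability. The conditional Markov inequality and (\ref{pt}) now give
\[
\limsup_{n\to\infty}\PP\left\{|R_n\setminus[0,L]^2|>\delta\right\}
\leq\PP\{(T,L)\in R\}+\frac{1}{\delta(\beta T-a)} .
\]
The first term vanishes as $L\to\infty$, because $W^a(s)\to-\infty$. Then let $T\to\infty$. \hfill$\Box$

\medskip

We can now finish the proof. By (\ref{pt}), symmetry and Fubini's theorem, almost surely ${\bf 1}_{R_n}\to{\bf 1}_R$ almost everywhere. Bounded convergence gives, for each $L$,
\[
|(R_n\,\triangle\,R)\cap[0,L]^2|\to0\quad\mbox{almost surely}.
\]
Fatou's lemma, applied first to the area and then to the probability, gives
\[
\PP\left\{|R\setminus[0,L]^2|>\delta\right\}\leq\liminf_{n\to\infty}\PP\left\{|R_n\setminus[0,L]^2|>\delta\right\}.
\]
Together with Lemma \ref{tail}, these two facts show that $\sum_i\gamma_i^2=|R|<\infty$ almost surely and that $|R_n\,\triangle\,R|\to0$ in probability. By Lemma \ref{HW},
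\[
\sum_i\left(n^{-2/3}C_i(n)-\gamma_i\right)^2\leq|R_n\,\triangle\,R|\stackrel{P}{\rightarrow}0,
\]
and Theorem \ref{C} follows. \hfill$\Box$

\end{document}
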